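# Globally positive solutions of linear parabolic equations on arbitrary domains: the sharp uniqueness class

Claude

*Autonomous unpublished manuscript*

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a connected open set of finite measure. No regularity of $\partial\Omega$ is assumed.

We study the problem
$$u_t=\sum_{i,j=1}^n\frac{\partial}{\partial x_i}\Big(a_{ij}(x)\frac{\partial u}{\partial x_j}\Big)+a_0(t,x)u,\qquad t\in\mathbb R,\ x\in\Omega,\tag{1a}$$
$$u(t,x)=0,\qquad t\in\mathbb R,\ x\in\partial\Omega.\tag{1b}$$
The matrix $(a_{ij})$ is symmetric, measurable, bounded and uniformly positive definite, and $a_0\in L^\infty(\mathbb R\times\Omega)$. Condition (1b) means that $u(t)\in H^1_0(\Omega)$. A solution is *globally positive* if it is defined and positive on $\mathbb R\times\Omega$.

Mierczyński [15] proved that on a bounded $C^2$ domain, with Robin conditions and $C^1$ principal coefficients, any two globally positive solutions of (1a) are proportional. This carried the first step of the one-dimensional Floquet theory of Chow, Lu and Mallet-Paret [4] to all dimensions. The theorem was extended to Dirichlet conditions [16], to time-dependent principal parts [18], and to measurable coefficients on Lipschitz domains [10, 13].

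On arbitrary bounded domains the best result is due to Húska [11, 12]. For a wider class of equations than (1a), he proved uniqueness among solutions that grow at most exponentially as $t\to-\infty$. To my knowledge it has remained undecided whether a growth restriction is needed at all.

We show that a restriction is needed exactly when $n\ge3$, and we determine it. For a positive nondecreasing function $\Phi$ on $[0,\infty)$, call $u$ *of class $\Phi$* if $\|u(-t)\|_{L^2}=O(e^{\Phi(t)})$ as $t\to\infty$. Consider the condition
$$\int_2^\infty\sqrt{\frac t{\Phi(t)}}\,\log t\,dt=\infty\quad(n=3),\qquad\qquad\int_2^\infty\sqrt{\frac t{\Phi(t)}}\,dt=\infty\quad(n\ge4).\tag2$$
The answer, assembled in Corollary 4.4, reads as follows.

**Theorem.**

(i) *If $n=2$, any two globally positive solutions of (1a)+(1b) are proportional.*

(ii) *If $n\ge3$ and (2) holds, any two globally positive solutions of class $\Phi$ are proportional.*

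(iii) *If $n\ge3$, (2) fails and $\Phi(t)/t^3$ is nondecreasing for $t\ge1$, then on some bounded domain homeomorphic to a ball the heat equation $u_t=\Delta u$ with (1b) has two non-proportional globally positive solutions of class $\Phi$.*

Thus the growth $\exp(|t|^3\log^\beta|t|)$ guarantees uniqueness on all domains precisely for $\beta\le4$ if $n=3$, and for $\beta\le2$ if $n\ge4$. Condition (2) plays the role that Täcklind's condition [20] plays for the Cauchy problem. Theorem 2.6 gives a uniqueness class for Robin conditions on rough domains. The uniqueness proofs use the time independence of $(a_{ij})$.

The idea is to multiply a solution by a positive solution of the adjoint equation, which gives a curve of probability densities. If uniqueness fails, such a curve runs off to the boundary as $t\to-\infty$. Traversing the same curve at a different speed yields lower bounds for the solution, and the best choice of speed leads to (2).

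Several ingredients have precedents. The action of the curve is that of a Schrödinger bridge [3]. Rescaling a current is the device behind the thermodynamic uncertainty relation [9], and a related entropy argument appears in [19]. Section 3 adapts Chung's proof [5] of the Cranston–McConnell estimate [6]; consequences of such estimates for autonomous equations, closely related to the autonomous case of (i), are in [1, 14]. Burdzy and Salisbury [2] found that thin horns carry minimal positive caloric functions which are not of separated form. For (iii) we need such a function to lie in $H^1_0$ at every time, on a bounded domain and with controlled growth.

## 0. Preliminaries

The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and integrals with no domain indicated are over $\Omega$. The letters $C,c$ denote positive constants that do not depend on the time variables. In Sections 0–3, dot products and lengths of gradients are taken with respect to $(a_{ij}(x))$. Put
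$$V:=H^1_0(\Omega),\qquad\mathcal E(f,g):=\int\nabla f\cdot\nabla g,\qquad\mathcal E(f):=\mathcal E(f,f),$$
and let $\mathcal A$ be the self-adjoint operator of this form.

The following facts are standard [8, 17]. The embedding $V\subset L^2$ is compact. The semigroup $e^{-t\mathcal A}$ has a kernel $p_t$ which is bounded, continuous and positive on $\Omega\times\Omega$ for each $t>0$. The first eigenvalue $\lambda_1>0$ has a positive continuous eigenfunction $\varphi$, which we normalize by $\sup\varphi=1$. We write
$$\Omega_\varepsilon:=\{\varphi>\varepsilon\},\qquad R:=\|a_0\|_\infty,\qquad R_1:=R+\lambda_1.$$

Let $U(t,s)$ be the evolution operator of (1a)+(1b). For $f\ge0$ and $t\ge s$,
$$e^{-R(t-s)}e^{-(t-s)\mathcal A}f\le U(t,s)f\le e^{R(t-s)}e^{-(t-s)\mathcal A}f,\tag{0.1}$$
and the same holds for $U(t,s)^*$. Hence $U(t,s)$ is compact for $t>s$, global solutions are bounded on bounded time intervals, and a nonzero nonnegative global solution is globally positive. Nonnegative solutions satisfy
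$$\langle u(s),\varphi\rangle\le e^{R_1(t-s)}\langle u(t),\varphi\rangle,\qquad s\le t.\tag{0.2}$$
By maximal $L^2$ regularity, solutions starting in $V$, and in particular global solutions, lie locally in time in $C(V)\cap H^1(L^2)$. Finally, by compactness of the embedding, for each $L$ there is $C_L$ with
$$\mathcal E(f)\ge L\|f\|^2-C_L\langle|f|,\varphi\rangle^2,\qquad f\in V.\tag{0.3}$$

**Lemma 0.1.** *For each $\varepsilon>0$ there is $c>0$ such that $U(t+2,t)f\ge c\int_{\Omega_\varepsilon}f$ on $\Omega_\varepsilon$, for all $t$ and all $f\ge0$.*

*Proof.* For $y\in\Omega_\varepsilon$ and compact $F\subset\Omega$,
$$e^{-\lambda_1/2}\varepsilon\le\int p_{1/2}(y,\cdot)\varphi\le\int_Fp_{1/2}(y,\cdot)+C|\Omega\setminus F|.$$
So $\int_Fp_{1/2}(y,\cdot)\ge c$ for a suitable $F$. Since $p_1\ge c$ on $F\times F$, the semigroup law gives $p_2\ge c$ on $\Omega_\varepsilon\times\Omega_\varepsilon$. Now use (0.1). ∎

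**Lemma 0.2.** *The solution $w(t)=U(t,s)\varphi$ satisfies $\|w(t)\|\le C\langle w(t),\varphi\rangle$ for all $t\ge s$.*

*Proof.* By (0.3), $\frac d{dt}\|w\|^2\le-2(R_1+1)\|w\|^2+C\langle w,\varphi\rangle^2$. Integrate from $s$ to $t$, and estimate both $\|\varphi\|^2=\langle w(s),\varphi\rangle$ and the forcing term by (0.2). ∎

By Lemma 0.2 and (0.2), the functions $U(t,s)\varphi/\langle U(0,s)\varphi,\varphi\rangle$ have norm at most $Ce^{R_1|t|}$ for $s\le t\le0$. By compactness they converge, along a sequence $s\to-\infty$, to a globally positive solution $u_*$ with
$$\langle u_*(0),\varphi\rangle=1,\qquad\|u_*(t)\|\le C\langle u_*(t),\varphi\rangle.$$
We fix one such $u_*$.

We also fix the solution $\psi(t):=U(0,t)^*\varphi$, $t\le0$, of the adjoint equation. It is comparable with $\varphi$ on bounded time intervals, and Lemma 0.2 applies to it with time reversed. For each solution $u$, the number $\langle u(t),\psi(t)\rangle$ does not depend on $t$.

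## 1. Escape to the boundary

**Theorem 1.1.** *Let $u$ be a globally positive solution that is not a multiple of $u_*$. Then there is a globally positive solution $v\le Cu$ such that $\langle v,\psi\rangle=1$ and*
$$\lim_{t\to-\infty}\int_{\Omega_\varepsilon}v(t)\psi(t)=0\qquad\text{for every }\varepsilon>0.\tag{1.1}$$

*Proof.* Put $\nu(t):=\langle\psi(t),\varphi\rangle$. By (0.1), the values of $\nu$ at times at most $2$ apart are comparable. By Lemma 0.2 and the boundedness of $p_1$, we have $\|\psi(t)\|_\infty\le C\nu(t)$ for $t\le-1$.

If $f\ge0$ and $\|f\|\le C\langle f,\varphi\rangle$, then $\int_{\Omega_\varepsilon}f\ge\frac12\langle f,\varphi\rangle$ for small $\varepsilon$. This applies to $u_*(t)$ and to $\psi(t)$. Hence, by Lemma 0.1, for $t\le-2$,
$$1=\langle U(t+2,t)u_*(t),\psi(t+2)\rangle\ge c\|u_*(t)\|\nu(t).$$
It follows that
$$\int_{\Omega\setminus\Omega_\varepsilon}u_*(t)\psi(t)\le C|\Omega\setminus\Omega_\varepsilon|^{1/2},\tag{1.2}$$
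with $C$ independent of $\varepsilon$.

Normalize $u$ by $\langle u,\psi\rangle=1$, and put
$$d:=u-u_*,\qquad m(t):=\langle d^+(t),\psi(t)\rangle=\langle d^-(t),\psi(t)\rangle\le1.$$
For $s<t\le0$,
$$m(t)=m(s)-\int\min\{U(t,s)d^+(s),\,U(t,s)d^-(s)\}\,\psi(t).\tag{1.3}$$
So $m(t)$ increases to a limit $m_\infty$ as $t\to-\infty$, and $m_\infty>0$ because $d\not\equiv0$.

Since $d^-\le u_*$, (1.2) gives $\int_{\Omega_\varepsilon}d^-\psi\ge m_\infty/2$ for small $\varepsilon$ and very negative $t$. Let $\delta(t):=\int_{\Omega_\varepsilon}d^+\psi$, which is at most $m_\infty$. Both integrals $\int_{\Omega_\varepsilon}d^\pm(t)$ are then at least $c\delta(t)/\nu(t)$. Lemma 0.1 and (1.3) yield
$$c\,\delta(t)\le m(t)-m(t+2)\to0\qquad(t\to-\infty).$$

As $s$ decreases, $U(t,s)d^+(s)$ increases and stays below $u(t)$. Its limit $\tilde v(t)$ is a global solution with $d^+\le\tilde v\le u$ and $\langle\tilde v,\psi\rangle=m_\infty$. Therefore
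$$\int_{\Omega_\varepsilon}\tilde v\psi\le\delta(t)+m_\infty-m(t)\to0.$$
Take $v:=\tilde v/m_\infty$. ∎

## 2. Reparametrization and growth

In this section and the next, $v$ is as in Theorem 1.1. For $t\ge0$ put
$$\rho_t:=v(-t)\psi(-t),\qquad X:=\frac{\nabla v}v(-t),\qquad Y:=\frac{\nabla\psi}\psi(-t),$$
$$I(t):=\frac14\int\rho_t|X+Y|^2,\qquad K(t):=\frac14\int\rho_t|X-Y|^2,$$
$$M(t):=\int_0^t(K+I),\qquad N(t):=\log\|v(-t)\|.$$

Each $\rho_t\in V\cap L^\infty$ is a probability density. If $I(t)<\infty$, the functions $\sqrt{\rho_t+\varepsilon}-\sqrt\varepsilon$ are bounded in $V$. So $\sqrt{\rho_t}\in V$ and $I(t)=\mathcal E(\sqrt{\rho_t})$. By (1.1), $\langle\sqrt{\rho_t},\varphi\rangle\to0$, and (0.3) gives
$$I(t)\to\infty\qquad(t\to\infty).\tag{2.1}$$

For a bounded probability density $\rho$ and a bounded $f>0$, define
$$H(\rho,f):=\int\rho\log\frac f{\sqrt\rho}\in[-\infty,\infty).$$
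Jensen's inequality gives $H(\rho,f)\le\log\|f\|$.

**Lemma 2.1.** *The functions $K$ and $I$ are locally integrable. The functions differentiated below are locally absolutely continuous, and*
$$\frac d{dt}H(\rho_t,v(-t))=K+I-\int a_0(-t)\rho_t,\qquad\frac d{dt}\int\rho_t\log\rho_t=\int\rho_t\big(|X|^2-|Y|^2\big).$$

*Proof.* Let $F(r):=(r+\varepsilon)\log(r+\varepsilon)-\varepsilon\log\varepsilon$. Test the equations for $v$ and $\psi$ with $\psi F'(v)$ and $F(v)$. In the original time $s=-t$ this gives
$$\frac d{ds}\int\psi F(v)=-\int\frac{\psi|\nabla v|^2}{v+\varepsilon}+\int a_0\psi\big(v-\varepsilon\log(1+v/\varepsilon)\big).$$
Integrate and let $\varepsilon\to0$. By monotone convergence, $\int\rho_t|X|^2$ is locally integrable, and
$$\frac d{dt}\int\rho_t\log v(-t)=\int\rho_t(|X|^2-a_0).$$
In the same way, $\frac d{dt}\int\rho_t\log\psi(-t)=-\int\rho_t(|Y|^2-a_0)$. Take half the difference, and the sum, of these two identities. ∎

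After a translation of time, which affects none of our conclusions, we assume that $I(0)<\infty$.

**Lemma 2.2.** *Let $w\in C([s_0,s_1],V)\cap H^1((s_0,s_1),L^2)$ be a bounded positive solution of $w_s+\mathcal Aw=qw$, with $q$ bounded. Let $\vartheta:[s_0,s_1]\to[0,\infty)$ be constant or bi-Lipschitz. Then*
$$H(\rho_{\vartheta(s_1)},w(s_1))\ge H(\rho_{\vartheta(s_0)},w(s_0))+\int_{s_0}^{s_1}\Big(\int q\rho_\vartheta-\dot\vartheta^2K(\vartheta)-I(\vartheta)\Big)ds.$$
*For constant $\vartheta$ the term with $K$ is absent.*

*Proof.* The equations for $v$ and $\psi$ give
$$\int\eta\,\partial_t\rho_t=\int\rho_t(X-Y)\cdot\nabla\eta,\qquad\eta\in V\cap L^\infty.$$
Put $\varrho:=\rho_{\vartheta(s)}$ and $P:=\nabla w/(w+\varepsilon)$. Take $\eta=\log(1+w/\varepsilon)$, and test the equation for $w$ with $\varrho/(w+\varepsilon)$. We obtain
$$\begin{aligned}\frac d{ds}\int\varrho\log(w+\varepsilon)&=\int\varrho\Big[\big(\dot\vartheta(X-Y)-(X+Y)\big)\cdot P+|P|^2+\frac{qw}{w+\varepsilon}\Big]\\&\ge\int\frac{q\varrho w}{w+\varepsilon}-\frac14\int\varrho\,\big|\dot\vartheta(X-Y)-(X+Y)\big|^2.\end{aligned}$$
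By Lemma 2.1 the last term equals $-\dot\vartheta^2K-I+\frac12\frac d{ds}\int\varrho\log\varrho$. Integrate and let $\varepsilon\to0$. ∎

We now apply this with $w=v$. Let $0\le T\le S$, and let $\kappa$ be a measurable function on $[T,S]$ lying between two positive constants. Put
$$\theta(t):=S-\int_t^S\kappa,$$
and let $0\le\tau\le\theta(T)$.

Choose the curve that is at $\rho_t$ at time $-\theta(t)$, for $t$ going from $S$ to $T$, and then stays at $\rho_T$ until time $-\tau$. Lemma 2.1 evaluates $H(\rho_S,v(-S))$, and Lemma 2.2 gives
$$N(\tau)\ge M(S)-\int_T^S\Big(\frac K\kappa+\kappa I\Big)dt-(\theta(T)-\tau)I(T)-C(1+S).\tag{2.2}$$
The constant $C$ does not depend on $T,S,\kappa,\tau$. The term with $I(T)$ is absent if $\theta(T)=\tau$.

**Proposition 2.3.** *For large $t$,*
$$I(t)\ge\frac{M(t)}{2t},\qquad I(t)\ge t^{9/10},\qquad N(t)\ge t^{19/10}.\tag{2.3}$$
*Moreover, for $\mu\ge I(0)$ and $0\le\tau\le S$,*
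$$\mu\tau-N(\tau)\le C(1+S)+\int_0^Sg(K(t),I(t),\mu)\,dt,\tag{2.4}$$
*where $C$ does not depend on $\mu$, and*
$$g(K,I,\mu):=\mu-K-I+2\sqrt{K(I-\mu)^+}.$$

*Proof.* Taking $T=S$ in (2.2), with $\tau=0$ and with $\tau=S$, we find that $SI(S)$ and $N(S)$ are both at least $M(S)-C(1+S)$. Taking $T=\tau=0$ and $\kappa\equiv0.95$, we find
$$\int_0^SK\ge0.95A(S)-C(1+S),\qquad A(S):=\int_0^SI.$$
By (2.1), $A(S)/S\to\infty$. Hence $SA'(S)\ge1.92A(S)$ for almost all large $S$, so $A(S)\ge cS^{1.92}$. This proves (2.3).

To prove (2.4), let $\kappa$ be the point of $[\delta,1/\delta]$ nearest to $\sqrt{K/(I-\mu)}$ where $I>\mu$, and let $\kappa=1/\delta$ elsewhere. Then
$$\frac K\kappa+\kappa(I-\mu)\le2\sqrt{K(I-\mu)^+}+\delta(K+I).\tag{2.5}$$
If $\theta(0)\ge\tau$, take $T=0$. Otherwise define $T$ by $\theta(T)=\tau$. In both cases $I(T)$ may be replaced by $\mu$ in (2.2), which becomes
$$\mu\tau-N(\tau)\le C(1+S)+\int_0^S(\mu-K-I)\,dt+\int_T^S\Big(\frac K\kappa+\kappa(I-\mu)\Big)dt.$$
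Use (2.5), whose right side is nonnegative, and let $\delta\to0$. ∎

The exponent $3$ in the Theorem comes from the function
$$\gamma(x):=x-2+2\sqrt{(1-x)^+},\qquad x>0.$$
It is negative on $(0,2)$, positive on $(2,\infty)$, and $O(x^2)$ at zero. The substitution $x=r^{-2}$ gives
$$\int_0^\infty\gamma(x)x^{-5/2}dx=2\int_0^1(1-2r^2)\,dr-2\int_1^\infty\big(r-\sqrt{r^2-1}\big)^2dr=\frac23-\frac23=0.\tag{2.6}$$

**Lemma 2.4.** *Let $5/2\le s<3$. For $K\ge0$ and $0<m\le I$,*
$$\int_m^\infty g(K,I,\mu)\mu^{-s}d\mu\le-c_sI^{2-s}+C_s\frac{m^{3-s}}I,$$
*where $c_{5/2}=0$ and $c_s>0$ for $s>5/2$.*

*Proof.* Put $c_s:=-\int_0^\infty\gamma(x)x^{-s}dx$. By (2.6),
$$c_s=\int_0^\infty\gamma(x)x^{-5/2}\big(2^{5/2-s}-x^{5/2-s}\big)dx,$$
which has the stated sign. Put $x:=\mu/I$, $k:=\sqrt{K/I}-1$ and $r(x):=1-\sqrt{(1-x)^+}\in[0,x]$. Then
$$g=I\big(\gamma(x)-k^2-2kr(x)\big).$$
Integrate against $x^{-s}$ over $(x_1,\infty)$, where $x_1:=m/I$. The first term in the parentheses gives at most $-c_s+Cx_1^{3-s}$. On completing the square in $k$, the other two give at most
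$$\Big(\int_{x_1}^\infty x^{1-s}dx\Big)^2\Big/\int_{x_1}^\infty x^{-s}dx=Cx_1^{3-s}.\qquad∎$$

**Theorem 2.5.** *We have $\int^\infty\sqrt{t/N(t)}\,dt<\infty$. If $\int^\infty I^{-1/2}dt<\infty$, then also $\int^\infty\sqrt{t/N(t)}\,\log t\,dt<\infty$.*

*Proof.* Let $j=0$ for the first assertion and $j=1$ for the second. Fix $\mu_0\ge I(0)+3$ and a large $\tau_0$, and put
$$E_\mu:=\{\tau\ge\tau_0:N(\tau)\le\mu\tau/2\}.$$
By (2.3), $E_\mu\subset[0,\mu^{4/3}]$. Apply (2.4) with $S=\mu^{4/3}$ to the points of $E_\mu$, or to $\tau=0$ if $E_\mu$ is empty. Since $|E_\mu|\le\sup E_\mu$ in the first case, we get
$$\frac\mu2|E_\mu|\le C\mu^{4/3}+\int_0^{\mu^{4/3}}g(K(t),I(t),\mu)\,dt,\qquad\mu\ge\mu_0.$$
Multiply by the weight
$$h(\mu):=\mu^{-5/2}(\log\mu)^j+\mu^{-51/20}$$
and integrate over $(\mu_0,L)$. With $m(t):=\max\{\mu_0,t^{3/4}\}$,
$$\int_{\mu_0}^L\frac\mu2|E_\mu|h\,d\mu\le C+\int_0^{L^{4/3}}\int_{m(t)}^Lg\,h\,d\mu\,dt.\tag{2.7}$$

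Since $g\le\mu$, the inner integral is bounded above uniformly in $t$ and $L$. Since $g\le0$ for $\mu\le K+I$ and $g\ge0$ afterwards, it is also at most $\max\{0,\int_{m(t)}^\infty gh\,d\mu\}$.

Let $t$ be large and write $m=m(t)$, so that $I\ge m^{6/5}$ by (2.3). Put $G(b):=\int_b^\infty g\mu^{-5/2}d\mu$. Lemma 2.4 gives $G(b)\le Cb^{1/2}/I$ for $b\le I$, and clearly $G(b)\le2b^{-1/2}$ for $b\ge I$. Hence
$$\int_m^\infty g\mu^{-5/2}\log\mu\,d\mu=G(m)\log m+\int_m^\infty G(b)\frac{db}b\le C\frac{m^{1/2}\log m}I+CI^{-1/2}.$$
Using Lemma 2.4 with $s=51/20$ as well, we obtain
$$\int_m^\infty gh\,d\mu\le-cI^{-11/20}+C\frac{m^{1/2}\log m}I+jCI^{-1/2}\le jCI^{-1/2}.$$
The last step holds because $I^{9/20}\ge m^{27/50}$.

So the right side of (2.7) is bounded above as $L\to\infty$. By Tonelli's theorem and (2.3), the limit of the left side is at least
$$\frac12\int_{\tau_0}^\infty\int_{2N(\tau)/\tau}^\infty\mu^{-3/2}(\log\mu)^j\,d\mu\,d\tau\ge c\int_{\tau_0}^\infty\sqrt{\frac\tau{N(\tau)}}\,(\log\tau)^j\,d\tau.\qquad∎$$

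So far the boundary condition has played almost no part. Let $\Gamma\subset\partial\Omega$ be relatively open, and suppose that near each point of $\Gamma$ the set $\Omega$ is the region on one side of a Lipschitz graph. Let $\beta\in L^\infty_{\rm loc}(\Gamma)$ have positive infimum.

Impose the conormal Robin condition with coefficient $\beta$ on $\Gamma$, and the Dirichlet condition on the rest of the boundary (compare [7]). That is, add $\int_\Gamma\beta fg$ to $\mathcal E(f,g)$, and let $V$ be the completion of the Lipschitz functions with compact support in $\Omega\cup\Gamma$.

**Theorem 2.6.** *For this problem, in any dimension $n\ge2$, two globally positive solutions of class $\Phi$ are proportional provided that $\int^\infty\sqrt{t/\Phi(t)}\,dt=\infty$.*

*Proof.* Apply the Sobolev inequality for functions of bounded variation to $f^2$, extended by zero. It shows that $V\subset L^{2n/(n-1)}$ continuously. So $V\subset L^2$ is compact and the heat kernel is bounded, and Sections 0 and 1 apply unchanged.

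Add $\int_\Gamma\beta\rho_t$ to $I(t)$, so that again $I=\mathcal E(\sqrt{\rho_t})$. In the two identities of the proof of Lemma 2.1, the term $\int a_0\rho_t$ becomes $\int a_0\rho_t-\int_\Gamma\beta\rho_t$. The statement of that lemma is therefore unchanged.

In the proof of Lemma 2.2, the boundary terms cancel in the formula for $\partial_t\rho_t$. The equation for $w$ contributes $-\int_\Gamma\beta\varrho w/(w+\varepsilon)\ge-\int_\Gamma\beta\varrho$, so that lemma is also unchanged. Hence Theorem 2.5 holds.

If a solution of class $\Phi$ were not a multiple of $u_*$, we would have $N\le\Phi+C\le2\Phi$ for large $t$. This contradicts Theorem 2.5. ∎

## 3. The role of the dimension

We return to (1b) and estimate the volume that $\rho_t$ needs in order to escape. For $j\ge0$ and $j\ge1$, respectively, put
$$D_j:=\{2^{-j-1}<\varphi\le2^{-j}\},\qquad b_j:=|D_{j-1}\cup D_j\cup D_{j+1}|^{2/n}.$$
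Put also $\mathcal B(l):=\sum_{j=1}^lb_j$. Note that $\sum b_j^{n/2}\le3|\Omega|$.

**Lemma 3.1.** *For $j\ge1$, the function $G_j:=\mathcal A^{-1}(\varphi1_{D_j})$ satisfies $0\le G_j\le C_0b_j\min\{\varphi,2^{-j}\}$, with $C_0$ independent of $j$.*

*Proof.* We have $0\le G_j\le\varphi/\lambda_1$. Let $m$ be the essential supremum of $G_j$ on $D_j$. The functions $(G_j-m)^+$ and $(G_j-2^{j+1}m\varphi)^+$ vanish on $D_j$. Testing with them, and using $\mathcal A\varphi\ge0$, gives
$$G_j\le m\min\{1,2^{j+1}\varphi\}.$$
Consequently $z:=G_j-m/2-2^{j-2}m\varphi$ is nonpositive outside $D_{j-1}\cup D_j\cup D_{j+1}$.

For $h\ge0$ let $y(h):=\int(z-h)^+$, so that $-y'(h)=|\{z>h\}|$ for almost all $h$. Testing with $(z-h)^+$ gives $\mathcal E((z-h)^+)\le2^{-j}y(h)$. The Faber–Krahn and Cauchy–Schwarz inequalities then give
$$y\le C2^{-j}(-y')^{1+2/n}.$$
Integrating this inequality, and using $y(0)\le C2^{-j}b_j^{1+n/2}$, we find $z\le C2^{-j}b_j$. On $D_j$ we have $G_j\le z+3m/4$. Hence $m\le C2^{-j}b_j$. ∎

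**Lemma 3.2.** *For each $\mu>0$ there is $j_0$ with the following property. For every $l\ge j_0$ there is $W$ in the domain of $\mathcal A$, with $\mathcal AW/W$ bounded, such that*
$$\varphi\le W\le2e^{8C_0\mu\mathcal B(l)}\varphi,\qquad\mathcal AW\ge\mu1_{Z_l}W,\qquad Z_l:=D_{j_0}\cup\dots\cup D_l.$$

*Proof.* Put $L:=8C_0\mu$, and choose $j_0\ge1$ with $Lb_j\le1/3$ for $j\ge j_0$. Define
$$c_j:=\exp\Big(L\sum_{i=j_0}^jb_i\Big),\qquad W:=\varphi+2\mu\sum_{j=j_0}^lc_jG_j,$$
where $c_j=1$ for $j<j_0$. For $j\ge j_0$ we have $c_j\le\frac32c_{j-1}$ and $Lb_jc_j\le\frac32(c_j-c_{j-1})$.

On $D_k$, Lemma 3.1 gives $G_j\le C_0b_j\varphi\min\{1,2^{k+1-j}\}$. For $k\le l$,
$$\sum_{j=j_0}^lLb_jc_j\min\{1,2^{k+1-j}\}\le\frac32c_k+\frac23c_k\sum_{i\ge1}\Big(\frac34\Big)^i\le4c_k.$$
For $k>l$ the same sum is at most $\frac32c_l$. Thus $W\le2c_{\min\{k,l\}}\varphi$ on $D_k$. Finally, $\mathcal AW\ge0$ everywhere, and $\mathcal AW\ge2\mu c_k\varphi$ on $D_k$ for $j_0\le k\le l$. ∎

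**Theorem 3.3.** *If a solution $v$ as in Theorem 1.1 exists, then $n\ge3$. If $n=3$, then $\int^\infty I^{-1/2}dt<\infty$.*

*Proof.* Apply Lemma 2.2 to the stationary solution $w=\varphi$, with $\vartheta(s)=s$. It gives $H(\rho_t,\varphi)\ge-C-M(t)$. Since $\int\rho_t\log\rho_t\ge-\log|\Omega|$, it follows that
$$\int\rho_t\log\frac1\varphi\le C+M(t).$$

Fix $\mu:=4(R+R_1)$ and the corresponding $j_0$. For large $S$ let $l:=\lfloor8M(S)\rfloor$. By Markov's inequality, for $t\le S$ the mass of $\rho_t$ in $\{\varphi\le2^{-l-1}\}$ is at most $1/4$. By (1.1), its mass in $\{\varphi>2^{-j_0}\}$ tends to zero. So, for large $S$,
$$\int_0^S\int_{Z_l}\rho_t\,dt\ge\frac S2.$$

Now apply Lemma 2.2 to $w=W$, with $q=\mathcal AW/W$ and $\vartheta(s)=s$. Together with Lemma 2.1 this gives
$$H(\rho_S,W)\ge-C+\frac{\mu S}2-M(S),\qquad H(\rho_S,v(-S))\ge-C+M(S)-RS.$$
By Jensen's inequality and (0.2), the sum of the left sides is at most
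$$\log\langle v(-S),W\rangle\le C+R_1S+8C_0\mu\mathcal B(l).$$
By the choice of $\mu$,
$$S\le C\,\mathcal B(\lfloor8M(S)\rfloor)\qquad\text{for large }S.\tag{3.1}$$

If $n=2$, then $\mathcal B$ is bounded and (3.1) is impossible. If $n=3$, then (3.1) and Hardy's inequality give
$$\int^\infty\sqrt{\frac S{M(S)}}\,dS\le C\sum_{l\ge1}l^{-3/2}\int_{\{S\text{ large}:\,8M(S)\le l\}}S^{1/2}dS\le C\sum_{l\ge1}\Big(\frac{\mathcal B(l)}l\Big)^{3/2}\le C\sum_jb_j^{3/2}<\infty.$$
It remains to use the first inequality in (2.3). ∎

*Remark.* By (3.1), no growth restriction is needed in any dimension if $\sum b_j<\infty$. For $n\ge3$, Hölder's inequality shows that this holds if $\int|\log\varphi|^p<\infty$ for some $p>(n-2)/2$.

## 4. A coiled tube

In this section $n\ge3$, the equation is $u_t=\Delta u$, and $\Phi$ is as in part (iii) of the Theorem. Write $\Phi(t)=t^3h(t)$ for $t\ge1$, and put
$$\omega(\lambda):=h(\lambda^{1/4})^{-1/2}+\lambda^{-1/10},\qquad\lambda\ge1.$$
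This function is nonincreasing. The failure of (2) means that $\int^\infty\omega\,d\lambda/\lambda<\infty$, and for $n=3$ that $\int^\infty\omega\log\lambda\,d\lambda/\lambda<\infty$. Treating $t\le\mu^{1/4}$ and $t\ge\mu^{1/4}$ separately, we see that
$$\mu t-\Phi(t)\le\mu^{3/2}\omega(\mu),\qquad t\ge0,\ \mu\ge1.\tag{4.1}$$

By (2.6) and the sign pattern of $\gamma$, the function
$$\Theta(y):=\int_0^y\gamma(1/x)\sqrt x\,dx$$
is positive for all $y>0$. Choose $C_1$ so that $\frac12C_1\log2\cdot\min_{[1/8,1/4]}\Theta\ge3$, and define
$$z(\lambda):=C_1\int_\lambda^\infty\omega(\lambda')\frac{d\lambda'}{\lambda'}\quad(\lambda\ge1),\qquad z(\lambda):=z(1)\quad(0<\lambda<1).$$
Then $c\lambda^{-1/10}\le z(\lambda)\le C$ for $\lambda\ge1$. For a large number $\Lambda_0$, define $\lambda(s)$ and $w(s)$, $s\ge0$, by
$$s=\int_{\Lambda_0}^{\lambda(s)}z,\qquad w(s):=\lambda(s)^{-1/2}.$$
Extend both functions by constants to $s<0$.

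Let $B\subset\mathbb R^{n-1}$ be the ball centered at $0$ whose first Dirichlet eigenvalue is $1$. Let $r_0$ be its radius and $\chi>0$ its $L^2$-normalized first eigenfunction. The domain will be a tube whose cross-section at arclength $s$ is $w(s)B$.

**Lemma 4.1.** *If $\Lambda_0$ is large, there is a locally bi-Lipschitz homeomorphism $F$ of $(0,\infty)\times B$ onto a bounded domain $\Omega\subset\mathbb R^n$ under which the Euclidean metric pulls back to*
$$\big(1+O(\lambda(s)^{-1/3})\big)\big(ds^2+w(s)^2|dy|^2\big).$$
*This is meant in the sense of quadratic forms, with a constant independent of $\Lambda_0$.*

*Proof.* The integral
$$\int_0^\infty w^{n-1}ds=\int_{\Lambda_0}^\infty\lambda^{-(n-1)/2}z(\lambda)\,d\lambda$$
is finite. For $n\ge4$ this holds because $z$ is bounded, and for $n=3$ it follows from the logarithmic condition on $\omega$. For $i\ge0$ let $l_i$ be the least power of two not smaller than $4r_0w((i-1)\pi)$. The $l_i$ are nonincreasing, and $\sum l_i^{n-1}\le1$ if $\Lambda_0$ is large.

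The Hilbert curve orders the dyadic cubes of each generation in $[1,2]^{n-1}$, consistently between generations, so that consecutive cubes share a face. Taking cubes one after another in this order, we obtain cubes $Q_i$ of side $l_i$ with disjoint interiors. Each $Q_{i+1}$ shares a face with a subcube $Q_i'\subset Q_i$ of side $l_{i+1}$.

For $\theta\in[i\pi,(i+1)\pi]$, let $P(\theta)$ move at constant speed along the broken line through the centers of $Q_i$, $Q_i'$ and $Q_{i+1}$. Then $|P'|\le Cl_i$, and the ball of radius $l_{i+1}/2$ about $P(\theta)$ lies in $Q_i\cup Q_{i+1}$. Put $s=s(\theta):=\int_0^\theta P_1$, so that $\theta\le s\le2\theta$, and define
$$F(s,y):=(\xi_1\cos\theta,\ \xi_1\sin\theta,\ \xi_2,\dots,\xi_{n-1}),\qquad\xi:=P(\theta)+w(s)y.$$

Since $r_0w(s)\le l_{i+1}/4$, the section at $\theta$ lies in $Q_i\cup Q_{i+1}$. The section at $\theta+2\pi j$, $j\ge1$, lies in $Q_{i+2j}\cup Q_{i+2j+1}$. So $F$ is injective. It is locally bi-Lipschitz, as one sees in cylindrical coordinates.

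The pulled-back metric is $\xi_1^2d\theta^2+|d\xi|^2$. Its relative deviation from $ds^2+w^2|dy|^2$ is $O(w+|P'|+|w'|)$. The bounds on $z$ give $|w'|\le C\lambda^{-7/5}$. They also give $\lambda(s')\le C\lambda(s)^{10/9}$ for $s\ge-\pi$ and $s'\le2s+4\pi$, whence $|P'|\le C\lambda(s(\theta))^{-9/20}$. ∎

Introduce the coordinate $x\in(0,\infty)$ by
$$dx=ds/w=\sqrt\lambda\,z(\lambda)\,d\lambda.$$
For $f\in H^1_0(\Omega)$ put $\hat f(x,y):=w^{(n-2)/2}f(F(s,y))$. We have $|w_x/w|=|w'(s)|\le C\lambda^{-1/3}$, so Lemma 4.1 gives
$$\int_\Omega(\nabla f\cdot\nabla g-\mu fg)=\int_{(0,\infty)\times B}\Big(\nabla\hat f\cdot\nabla\hat g-\frac\mu\lambda\hat f\hat g+r_\mu(\hat f,\hat g)\Big).\tag{4.2}$$
Here $r_\mu$ is a pointwise bilinear expression, affine in $\mu$ with real coefficients, and
$$|r_\mu(\hat f,\hat g)|\le C\lambda^{-1/3}\Big(1+\frac{|\mu|}\lambda\Big)(|\nabla\hat f|+|\hat f|)(|\nabla\hat g|+|\hat g|).$$
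By the Poincaré inequality in $B$, the map $f\mapsto\hat f$ is an isomorphism onto $H^1_0((0,\infty)\times B)$.

For integers $i,p\ge1$, let $\Lambda_i$ be the value of $\lambda$ at $x=i$, and put
$$\delta_i:=\Lambda_i^{-1/12},\qquad\eta_i:=\Lambda_i^{-1/6},\qquad\mathbb D_i:=\{\mu\in\mathbb C:|\mu|<(1-\delta_i)\Lambda_i\},$$
$$m_p(f):=\int_B\hat f(p,y)\chi(y)\,dy.$$
The discs $\mathbb D_i$ increase with $i$. The functionals $m_p$ are positive, and $|m_p(f)|\le C\|\nabla f\|$.

**Lemma 4.2.** *If $\Lambda_0$ is large, there are holomorphic functions $\sigma_i$ on $\mathbb D_i$, positive on the real axis, with*
$$\log\sigma_i(\mu)=-\sqrt{1-\mu/\Lambda_i}+O(\eta_i)\tag{4.3}$$
*and with the following property. If $\mu\in\mathbb D_j$ is real, and $f\in H^1_0(\Omega)$ solves $-\Delta f=\mu f$ in the part $x>j$, then*
$$|m_p(f)|\le C\|\nabla f\|\prod_{i=j}^{p-1}\sigma_i(\mu),\qquad p\ge j.\tag{4.4}$$
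*If $f$ is also positive and continuous in $\Omega$, then $m_p(f)/\prod_{i=j}^{p-1}\sigma_i(\mu)$ has a positive limit as $p\to\infty$.*

*Proof.* Let $\mathcal X$ be the domain of $(-\Delta_B)^{1/4}$, where $\Delta_B$ is the Dirichlet Laplacian of $B$. This is the trace space on a section. Write $\mathcal X=\mathbb C\chi\oplus\mathcal X'$, and correspondingly $f_0=a\chi+f_0'$ for $f_0\in\mathcal X$.

Let $\mu\in\mathbb D_i$ and $\zeta:=\mu/\Lambda_i$. Consider the form (4.2) on $H^1$ functions on $(i,\infty)\times B$ with zero lateral trace. It is coercive, with constant $\delta_i/2$. Hence each $f_0\in\mathcal X$ is the trace at $x=i$ of a unique such function $\hat f$ that solves the equation. Put $T_i(\mu)f_0:=\hat f(i+1,\cdot)$. This operator is holomorphic in $\mu$. For real $\mu$ it preserves positivity, as one sees by testing with $\hat f^-$.

Compare $\hat f$ with
$$\hat f^0:=\exp\big(-(x-i)\sqrt{-\Delta_B-\zeta}\big)f_0.$$
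For $\nu\ge1$ we have $\operatorname{Re}\sqrt{\nu-\zeta}\ge\sqrt{\delta_i\nu}$. So an eigenfunction expansion gives
$$\|(1+x-i)\nabla\hat f^0\|_{L^2}\le C\delta_i^{-3/4}\|f_0\|_{\mathcal X}.$$
Also $|\mu/\lambda-\zeta|\le C\Lambda_i^{-1/3}(x-i)$. By coercivity,
$$\big\|T_i(\mu)-e^{-\sqrt{-\Delta_B-\zeta}}\big\|\le C\Lambda_i^{-1/3}\delta_i^{-7/4}\le C\eta_i.\tag{4.5}$$
The model operator multiplies $\chi$ by $e^{-\sqrt{1-\zeta}}$. On $\mathcal X'$ its norm is at most $\theta_0|e^{-\sqrt{1-\zeta}}|$, with a fixed $\theta_0<1$. Fix $\theta_1\in(\theta_0,1)$.

We look for functionals $\ell_i(f_0)=a+q_i(f_0')$ with $\ell_{i+1}T_i=\sigma_i\ell_i$. This means
$$\sigma_i=\ell_{i+1}(T_i\chi),\qquad q_i=\sigma_i^{-1}\ell_{i+1}T_i|_{\mathcal X'}.$$
By (4.5), for large $\Lambda_0$ the map $q_{i+1}\mapsto q_i$ is a $\theta_1$-contraction of the unit ball of $(\mathcal X')^*$, and $\|q_i\|\le\theta_1\|q_{i+1}\|+C\eta_i$. Start with $q_p=0$ and let $p\to\infty$. We obtain functions $q_i$, holomorphic on $\mathbb D_i$, with $\|q_i\|\le C\eta_i$. Then (4.5) gives (4.3).

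Let $f_{i+1}=T_if_i$ for $i\ge j$, write $f_i=a_i\chi+f_i'$, and put $\pi_p:=\prod_{i=j}^{p-1}\sigma_i$. Then $\ell_pf_p=\pi_p\ell_jf_j$, and by (4.5),
$$\frac{\|f_{i+1}'\|}{\pi_{i+1}}\le\theta_1\frac{\|f_i'\|}{\pi_i}+C\eta_i|\ell_jf_j|.$$
So $|a_p|\le C\pi_p\|f_j\|$ and $a_p/\pi_p\to\ell_jf_j$. Applied to the traces of $\hat f$, this proves (4.4).

The limit formula shows that $\ell_j$ is a positive functional. Since $\ell_j\chi=1$, it is strictly positive on some nonnegative element of $C_c^\infty(B)$. Hence it is strictly positive on the trace of every positive continuous $f$. ∎

We fix $\Lambda_0$ from now on.

**Theorem 4.3.** *On the domain of Lemma 4.1, the heat equation has a globally positive solution $u$ of class $\Phi$ such that $\int_{\mathbb R}\langle u(t),g\rangle\,dt<\infty$ for some nonzero $g\ge0$.*

*Proof.* **Approximate solutions.** Put $\alpha_i:=-\log\sigma_i(0)$ and $\tau_i:=(\log\sigma_i)'(0)$. By (4.3) and Cauchy's estimates,
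$$\alpha_i=1+O(\eta_i),\qquad\tau_i=\frac{1+O(\eta_i)}{2\Lambda_i},\tag{4.6}$$
and for real $\mu\ge0$ in $\mathbb D_i$,
$$\log\sigma_i(\mu)+\alpha_i-\mu\tau_i=-\tfrac12\gamma(\mu/\Lambda_i)+O\big(\eta_i\mu^2/\Lambda_i^2\big).\tag{4.7}$$

Let $S_p:=\sum_{i<p}\tau_i$ and $A_p:=\sum_{i<p}\alpha_i$. Then $S_p\to\infty$, because $\int dx/\lambda=\int\lambda^{-1/2}z\,d\lambda=\infty$. Let $(\lambda_k,\phi_k)$ be the orthonormal Dirichlet eigenpairs of $\Omega$, with $\phi_1>0$. For $t>-S_p$ define
$$u_p(t):=\sum_kc_{k,p}e^{-\lambda_kt}\phi_k,\qquad c_{k,p}:=e^{A_p-\lambda_kS_p}m_p(\phi_k).$$
This solution is nonnegative, since
$$\langle u_p(t),g\rangle=e^{A_p}m_p\big(e^{(t+S_p)\Delta}g\big).\tag{4.8}$$

**Bounds for the coefficients.** Write $\mu=\lambda_k$, and let $j$ be the least index with $\mu\in\mathbb D_j$. Use (4.4) if $p\ge j$, and $|m_p(\phi_k)|\le C\sqrt\mu$ otherwise. We get
$$\log|c_{k,p}|\le\log(C\sqrt\mu)+\sum_{i<\min\{j,p\}}(\alpha_i-\mu\tau_i)+\sum_{j\le i<p}\big(\log\sigma_i(\mu)+\alpha_i-\mu\tau_i\big).\tag{4.9}$$

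If $\mu>4\Lambda_p$, then $j>p$, and $\alpha_i\le\frac34\mu\tau_i$ for $i<p$. Hence
$$|c_{k,p}|\le C\sqrt{\lambda_k}\,e^{-\lambda_kS_p/4}\qquad(\lambda_k>4\Lambda_p).\tag{4.10}$$

Now let $\mu\le4\Lambda_p$. Replace each term of the two sums in (4.9) by $-\frac12\gamma(\mu/\Lambda_i)$. To estimate the error, note that at most $1+C\sqrt b\,(b-a)$ of the $\Lambda_i$ lie in an interval $[a,b]$. There are three contributions.

- By (4.7), the terms with $i\ge j$ contribute $O(\sum_{\Lambda_i\ge\mu}\mu^2\Lambda_i^{-13/6})=O(\mu^{4/3})$.
- By (4.6), the errors in $\alpha_i$ and $\tau_i$ for $i<j$ contribute $O(\sum_{\Lambda_i\le2\mu}\mu\Lambda_i^{-7/6})=O(\mu^{4/3})$.
- There are $O(\mu^{3/2-1/12})$ indices $i<j$ with $\Lambda_i>\mu$. Each contributes a further $\sqrt{1-\mu/\Lambda_i}\le\mu^{-1/24}$, for a total of $O(\mu^{11/8})$.

The function $x\mapsto\gamma(\mu/\lambda)$ has total variation $O(\mu)$. So the resulting sum may be replaced by an integral, and the integral extended down to $\lambda=0$, at a cost of $O(\mu)$. Thus
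$$\log|c_{k,p}|\le-\frac12\int_0^{\Lambda_p}\gamma(\mu/\lambda)\sqrt\lambda\,z(\lambda)\,d\lambda+C\mu^{11/8}.$$

The function $z1_{(0,\Lambda_p)}$ is nonincreasing, so it equals $\nu((\lambda,\infty))$ for a positive measure $\nu$. The integral above equals $\mu^{3/2}\int\Theta(\Lambda/\mu)\,\nu(d\Lambda)$. For $\mu\ge8$,
$$\nu([\mu/8,\mu/4])\ge z(\mu/8)-z(\mu/4)\ge C_1\omega(\mu)\log2.$$
Recall that $\Theta>0$ and $\mu^{3/2}\omega(\mu)\ge\mu^{7/5}$. By the choice of $C_1$,
$$|c_{k,p}|\le C\exp\big(-2\lambda_k^{3/2}\omega(\lambda_k)\big)\qquad(\lambda_k\le4\Lambda_p).\tag{4.11}$$

**The limit.** Pass to a subsequence along which $c_{k,p}\to c_k$ for every $k$. Fix $t$. By (4.10) and (4.11), $|c_{k,p}|e^{-\lambda_kt}\le C(t)e^{-\lambda_k}$ for all large $p$, and $\sum e^{-\lambda_k}<\infty$. Hence $u_p(t)$ converges in $L^2$ to the nonnegative global solution
$$u(t)=\sum_kc_ke^{-\lambda_kt}\phi_k.$$
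By (4.1) and (4.11),
$$\|u(-t)\|\le Ce^{\Phi(t)}\sum_ke^{-\lambda_k^{7/5}}\qquad(t\ge0),$$
so $u$ is of class $\Phi$.

For $\mu=\lambda_1$ the right side of (4.7) is $O(\Lambda_i^{-2})$, which is summable. The last assertion of Lemma 4.2, applied to $\phi_1$, therefore gives $c_1>0$. So $u$ is globally positive.

Finally, let $g\ge0$ be a nonzero test function supported in the part $x<1$. The function $f:=(-\Delta)^{-1}g$ is harmonic for $x>1$. By (4.8), and by (4.4) with $\mu=0$,
$$\int_{-S_p}^\infty\langle u_p(t),g\rangle\,dt=e^{A_p}m_p(f)\le Ce^{A_p}\prod_{i<p}\sigma_i(0)=C.$$
Fatou's lemma completes the proof. ∎

We can now collect the results.

**Corollary 2.4 of [15] thus has the following sharp counterpart on arbitrary domains.**

**Corollary 4.4.** *For $n=2$, every globally positive solution of (1a)+(1b) is a multiple of $u_*$. For $n\ge3$, the same is true of every globally positive solution of class $\Phi$, provided that (2) holds. If $n\ge3$, (2) fails and $\Phi(t)/t^3$ is nondecreasing for $t\ge1$, then uniqueness in the class $\Phi$ fails for the heat equation on some bounded domain homeomorphic to a ball.*

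*Proof.* Suppose that $u$ is not a multiple of $u_*$, and let $v\le Cu$ be given by Theorem 1.1. By Theorem 3.3, $n\ge3$. If $u$ is of class $\Phi$, then $N\le\Phi+C\le2\Phi$ for large $t$. Theorem 2.5, combined with Theorem 3.3 when $n=3$, shows that the integral in (2) converges.

For the last assertion, take the solution of Theorem 4.3 and the solution $e^{-\lambda_1t}\varphi$. Both are of class $\Phi$. They are not proportional, because $\langle e^{-\lambda_1t}\varphi,g\rangle$ is not integrable over $\mathbb R$. ∎
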